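\documentclass[twocolumn,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\si}{\operatorname{Si}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\SNR}{{\sf SNR}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\Fv}{\mathbf{F}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Bm}{\mathbf{B}}
\newcommand{\Gm}{\mathbf{G}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\Ym}{\mathbf{Y}}
\newcommand{\Zm}{\mathbf{Z}}
\newcommand{\omegav}{\boldsymbol{\omega}}
\newcommand{\Omegam}{\boldsymbol{\Omega}}

\begin{document}

\title{An Elementary Proof of the Entropy Formula for Probabilistic Temporal Shaping on Bandlimited Channels}
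\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{plain}
\pagestyle{plain}

\begin{abstract}
Probabilistic temporal shaping (PTS) optimizes the distribution of the switching times of a two-level signal. Mahvari, Kramer, and Shamai expressed the resulting entropy at the output of an ideal low-pass filter as a determinant of sine integrals. A short, self-contained proof of their theorem is given that uses only calculus and determinant expansions. The proof needs no Pfaffians and no Cauchy or Vandermonde determinants, and it yields one formula for even and odd block lengths. A separate argument shows that the power factor tends to $4/\pi^2$, as those authors predicted. This establishes a gain of 1.95~dB without numerical integration.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:introduction}

A transmitter with two output levels needs only a one-bit converter, and its amplifier can run in saturation. The information is then carried by the times at which the level switches. Over a bandlimited channel with additive white Gaussian noise (AWGN), the achievable rate depends on how these times are distributed.

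Mahvari, Kramer, and Shamai \cite{mks} found the distribution that maximizes the entropy of the noise-free output samples, and called the method probabilistic temporal shaping (PTS). Their main result \cite[Thm.~2]{mks} evaluates this entropy. We give a simpler proof based on two observations. First, both the invertibility of the signaling and the constant sign of its Jacobian follow by counting the degree of a polynomial. Second, the entropy is the logarithm of a volume, and the \emph{square} of this volume can be computed with one block row operation.

Sec.~\ref{sec:problem} describes the channel, and Sec.~\ref{sec:schemes} recalls PTS and its existing analysis. Sec.~\ref{sec:main} contains the results. The complete proof of the entropy formula consists of Sec.~\ref{subsec:volume} and Appendix~\ref{app:entropy}. Sec.~\ref{subsec:limit} and Appendix~\ref{app:limit} treat long blocks and are not needed for that proof. Sec.~\ref{sec:conclusion} is a summary.

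%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Problem Formulation}
\label{sec:problem}

The input $x(t)=\pm\sqrt P$ passes through an ideal low-pass filter of bandwidth $W$. The receiver sees the filter output in Gaussian noise whose two-sided spectral density is $N_0/2$ in the passband. Let $C_L$ be the capacity in nats per second, and let $\SNR=P/(N_0W)$. Bounds on $C_L$ are usually stated through a power factor that multiplies $\SNR$. The benchmark preceding PTS is the following, which we quote for comparison only.

\begin{theorem}[see {\cite[Thm.~1]{mks}}]
\label{thm:old}
The capacity satisfies
\begin{align*}
\ln(1+0.2586\,\SNR)\le \frac{C_L}{W}\le\ln(1+0.9259\,\SNR).
\end{align*}
\end{theorem}

We scale time and amplitude so that $2W=1$ and $P=1$. For an input supported on $[0,N]$, the noise-free samples at times $1,\dots,N$ form the vector
\begin{align}
\zv=\int_0^N x(t)\,\sv(t)\,dt,\qquad s_i(t)=\sinc(t-i)
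\label{eq:z}
\end{align}
where $\sv=(s_1,\dots,s_N)^T$ and $\sinc(t)=\sin(\pi t)/(\pi t)$. If $\Ym$ denotes the noisy samples, the entropy power inequality implies
\begin{align}
\frac{I(\Zm;\Ym)}{N}\ge\frac12\ln(1+\gamma_1\,\SNR),
\quad \gamma_1=\frac{e^{2h(\Zm)/N}}{2\pi e}.
\label{eq:epi}
\end{align}
One therefore seeks inputs with a large differential entropy $h(\Zm)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coding Schemes}
\label{sec:schemes}

Ozarow, Wyner, and Ziv \cite{owz} bounded $C_L$ from below by using peak-limited pulse amplitude modulation. Peleg, Michaeli, and Shamai \cite{pms} instead placed one data-dependent sign change in each sampling interval, and obtained the lower bound in Theorem~\ref{thm:old}.

PTS lets the $N$ sign changes lie anywhere in the block. Let
\begin{align*}
\Delta_n=\{\tv\in\mathbb R^n: 0<t_1<\dots<t_n<N\}.
\end{align*}
For $\cv\in\Delta_N$, the signal $x_{\cv}(t)$ starts at $+1$ and flips at each $c_j$. Write $f(\cv)$ for its output \eqref{eq:z}. The PTS density on $\Delta_N$ is
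\begin{align}
p^*(\cv)=\frac{|\det\Sm_{\cv}|}{\int_{\Delta_N}|\det\Sm_{\cv'}|\,d\cv'},
\quad (\Sm_{\cv})_{i,j}=2s_i(c_j).
\label{eq:pts}
\end{align}

The evaluation of $h(\Zm)$ in \cite{mks} has the following stages.
\begin{itemize}
\item The invertibility of $f$ is taken from \cite[Lemma~1]{pms}.
\item Cauchy's determinant converts $\det\Sm_{\cv}$ to a weighted Vandermonde determinant.
\item De Bruijn's formula \cite{debruijn} converts its integral to a Pfaffian.
\item Partial fractions, a matrix factorization, and a cancellation of factorials lead back to the sinc functions. Odd $N$ requires a second factorization.
\end{itemize}
Once the sign of $\det\Sm_{\cv}$ is known, one could skip the changes of basis by applying de Bruijn's formula to the $s_i$ themselves. That shortcut still relies on the invertibility lemma, on the even and odd forms of de Bruijn's formula, and on Cayley's theorem that a squared Pfaffian is a determinant. The proof below uses none of these.

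%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}
\label{sec:main}

Define
\begin{align*}
D(\cv)=\det[\sv(c_1),\dots,\sv(c_N)],\quad
V=\int_{\Delta_N}|D(\cv)|\,d\cv .
\end{align*}

\subsection{Entropy as a Volume}
\label{subsec:volume}

As in \cite{mks}, consider
\begin{align*}
\phi(t)=\frac{\sin(\pi t)}{\pi\prod_{k=1}^N(k-t)} .
\end{align*}
On $(0,N+1)$ the numerator and denominator have the same simple zeros, so $\phi$ extends continuously and never vanishes. It is positive on $(0,1)$, hence throughout. We have
\begin{align*}
s_i(t)=(-1)^{i-1}\phi(t)\prod\nolimits_{k\ne i}(k-t)
\end{align*}
and these products are nonzero multiples of the Lagrange basis polynomials for the nodes $1,\dots,N$. Thus
\begin{align}
\av^T\sv(t)=\phi(t)\,q(t)
\label{eq:span}
\end{align}
defines a linear bijection between vectors $\av\in\mathbb R^N$ and polynomials $q$ of degree less than $N$.

\emph{$D$ has constant sign on $\Delta_N$.} If $D(\cv)=0$, then some $\av\ne\mathbf 0$ is orthogonal to every $\sv(c_j)$. The corresponding nonzero $q$ has $N$ roots, which is impossible. The claim follows because $\Delta_N$ is connected.

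\emph{$f$ is one-to-one.} Observe that $x_{\cv}=\sgn q_{\cv}$, where $q_{\cv}(t)=\prod_j(c_j-t)$. Let $\cv\ne\cv'$. The leading terms of $q_{\cv}$ and $q_{\cv'}$ agree, so $q_{\cv}-q_{\cv'}$ corresponds to some $\av$ in \eqref{eq:span}. Then
\begin{align*}
&\av^T\big(f(\cv)-f(\cv')\big)\\
&\qquad=\int_0^N\phi\,(q_{\cv}-q_{\cv'})(\sgn q_{\cv}-\sgn q_{\cv'})\,dt>0 .
\end{align*}
Indeed, the integrand is nonnegative because $\sgn$ is nondecreasing, and it is positive on the intervals where the two signals differ.

\emph{$\Zm$ is uniform.} We have $\partial f/\partial c_j=2(-1)^{j-1}\sv(c_j)$, so the absolute Jacobian of $f$ is $|\det\Sm_{\cv}|=2^N|D(\cv)|>0$. By a change of variables, $f(\Delta_N)$ has volume $2^NV$, and the density \eqref{eq:pts} makes $\Zm$ uniform on this set. Hence
\begin{align}
h(\Zm)=\ln(2^NV)
\label{eq:volume}
\end{align}
and no other density on $\Delta_N$ gives a larger entropy.

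\subsection{The Entropy Formula}
\label{subsec:formula}

The sine integrals used in \cite{mks} are
\begin{align*}
\si_i(\alpha,\beta)&=\int_\alpha^\beta\frac{\sin(y-i\pi)}{y-i\pi}\,dy\\
\si_{i,j}(\alpha,\beta)&=\int_\alpha^\beta\frac{\sin(y-i\pi)}{y-i\pi}\,\si_j(\alpha,y)\,dy .
\end{align*}
For $1\le i,j\le N$, collect them in a vector $\omegav$ and a matrix $\Gm$:
\begin{align*}
\omega_i=\si_i(0,N\pi),\qquad (\Gm)_{i,j}=\si_{i,j}(0,N\pi).
\end{align*}
Set $\Omegam_N=\Gm^T-\Gm$. The matrix of \cite[Thm.~2]{mks} is $\Omegam=\Omegam_N$ if $N$ is even, and
\begin{align*}
\Omegam=\begin{bmatrix}\Omegam_N&\omegav\\-\omegav^T&0\end{bmatrix}
\end{align*}
if $N$ is odd. Appendix~\ref{app:entropy} computes $V^2$ and so proves the following.

\begin{theorem}
\label{thm:entropy}
For every $N\ge1$, switching times with the density \eqref{eq:pts} produce the entropy
\begin{align}
h(\Zm)&=N\ln(2/\pi)+\tfrac12\ln\det(2\Gm)
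\label{eq:main-G}\\
&=N\ln(2/\pi)+\tfrac12\ln\det\Omegam .
\label{eq:main-Omega}
\end{align}
\end{theorem}

Equation \eqref{eq:main-Omega} is \cite[Thm.~2]{mks}. The form \eqref{eq:main-G} does not depend on the parity of $N$.

We prove every step directly, but several steps have antecedents. In classical language, \eqref{eq:span} shows that the $s_i$ form a Chebyshev system, and testing a difference of signals against a function with matching signs is standard for the Markov moment problem \cite{krein}. The general identity for iterated integrals behind \eqref{eq:main-G} is due to Colmenarejo, Galuppi, and Micha{\l}ek \cite[Cor.~3.23]{cgm}, who used lattice paths. Colmenarejo, Diehl, and Sorea \cite{cds} reproved it with shuffle algebras and representation theory, and deduced de Bruijn's formula. Their argument is the closest to ours and passes through the same interlacing integral. We reach that integral by a row operation that gives \eqref{eq:merge} below. For Vandermonde determinants, \eqref{eq:merge} is \cite[Lemma~4.1]{fr}, where it is traced to Gunson \cite{gunson}. Determinants of skew-symmetric matrices with a rank-one perturbation are also studied in \cite{chern}.

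\subsection{Long Blocks}
\label{subsec:limit}

The gain of 1.94~dB reported in \cite{mks} comes from a numerical evaluation of $\det\Omegam$ for $N=1000$. That paper also predicts, from Toeplitz asymptotics, that $\gamma_1\to4/\pi^2$. Appendix~\ref{app:limit} derives this limit from \eqref{eq:volume} and two known integral formulas.

\begin{theorem}
\label{thm:limit}
As $N\to\infty$, the density \eqref{eq:pts} gives
\begin{align*}
h(\Zm)=\frac N2\ln\frac{8e}{\pi}+O(N^{2/3}\ln N).
\end{align*}
In particular, $\gamma_1\to4/\pi^2$.
\end{theorem}

The power factor in \eqref{eq:epi} thus approaches $0.4052\ldots$, which is 1.95~dB above the lower bound of Theorem~\ref{thm:old}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:conclusion}

We derived the PTS entropy formula from a polynomial description of the sinc functions and one determinant expanded in two ways. We also confirmed the limiting power factor $4/\pi^2$. Both results concern the noise-free entropy, and they leave open the capacity at finite $\SNR$.

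%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendices
\section{Proof of Theorem~\ref{thm:entropy}}
\label{app:entropy}

Since $D$ has constant sign, $V^2$ is the integral of $D(\cv)D(\cv')$ over $\Delta_N\times\Delta_N$. Merge $\cv$ and $\cv'$ into one increasing list $\tv$, and let $I$ be the set of positions taken by $\cv$. Ties have measure zero, so
\begin{align}
V^2=\int_{\Delta_{2N}}\sum\nolimits_I D(\tv_I)\,D(\tv_{I^c})\,d\tv
\label{eq:square}
\end{align}
where $I$ runs over the $N$-element subsets of $\{1,\dots,2N\}$.

Consider the $2N\times2N$ matrix
\begin{align*}
\Mm=\begin{bmatrix}
\sv(t_1)&\sv(t_2)&\sv(t_3)&\cdots&\sv(t_{2N})\\
-\sv(t_1)&\sv(t_2)&-\sv(t_3)&\cdots&\sv(t_{2N})
\end{bmatrix}.
\end{align*}
Expand $\det\Mm$ along its first $N$ rows. The term $D(\tv_I)D(\tv_{I^c})$ receives the sign $(-1)^{N(N+1)/2+\sum_{k\in I}k}$ from Laplace's rule and the sign $(-1)^{\sum_{k\notin I}k}$ from the lower rows. Their product does not depend on $I$, so the sum in \eqref{eq:square} is $\pm\det\Mm$.

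Now let $\Am$ and $\Bm$ have the columns $\sv(t_k)$ with odd and even $k$, respectively. Reordering the columns of $\Mm$ and adding the upper block row to the lower one gives
\begin{align*}
\pm\det\Mm=\det\begin{bmatrix}\Am&\Bm\\-\Am&\Bm\end{bmatrix}
=\det\begin{bmatrix}\Am&\Bm\\\mathbf 0&2\Bm\end{bmatrix}.
\end{align*}
With $a_j=t_{2j-1}$ and $b_j=t_{2j}$, we conclude that
\begin{align}
\sum\nolimits_I D(\tv_I)\,D(\tv_{I^c})=2^ND(\av)\,D(\bv)
\label{eq:merge}
\end{align}
where the sign is correct because both sides are positive.

Insert \eqref{eq:merge} into \eqref{eq:square}, and let $\Fv(t)=\int_0^t\sv(y)\,dy$. For fixed $\bv$, each $a_j$ ranges over $(b_{j-1},b_j)$, where $b_0=0$. Integrating over $a_j$ replaces column $j$ of $\Am$ by $\Fv(b_j)-\Fv(b_{j-1})$. Successive column additions turn this into $\Fv(b_j)$, so
\begin{align*}
V^2=2^N\int_{\Delta_N}\det[\Fv(b_1),\dots,\Fv(b_N)]\,D(\bv)\,d\bv .
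\end{align*}
The integrand is symmetric in $\bv$, so we may integrate over $[0,N]^N$ and divide by $N!$. Expanding both determinants over permutations $\sigma,\tau$, as in Andr\'eief's identity \cite{andreief}, we get
\begin{align*}
V^2&=\frac{2^N}{N!}\sum_{\sigma,\tau}\sgn(\sigma\tau)
\prod_{j=1}^N\int_0^N s_{\sigma(j)}F_{\tau(j)}\,dt\\
&=2^N\det\left(\int_0^N s_iF_j\,dt\right)_{i,j}
=\frac{\det(2\Gm)}{\pi^{2N}} .
\end{align*}
The last step is the substitution $y=\pi t$, which gives $\pi F_j(t)=\si_j(0,\pi t)$ and $\pi^2\int_0^Ns_iF_j\,dt=(\Gm)_{i,j}$. Together with \eqref{eq:volume}, this proves \eqref{eq:main-G}.

Finally, integrating $(F_iF_j)'$ gives $\Gm+\Gm^T=\omegav\omegav^T$, so that $2\Gm^T=\Omegam_N+\omegav\omegav^T$. A Schur complement and linearity in the last column yield
\begin{align*}
\det(2\Gm)&=\det\begin{bmatrix}\Omegam_N&\omegav\\-\omegav^T&1\end{bmatrix}\\
&=\det\Omegam_N+\det\begin{bmatrix}\Omegam_N&\omegav\\-\omegav^T&0\end{bmatrix}.
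\end{align*}
The last two matrices are skew-symmetric. The one of odd order has determinant zero, and the other is $\Omegam$. This proves \eqref{eq:main-Omega}.\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:limit}}
\label{app:limit}

For continuous $\vv:[0,N]\to\mathbb R^N$, define the symmetric convex set
\begin{align*}
K(\vv)=\left\{\int_0^Nx(t)\vv(t)\,dt:\ x\text{ measurable},\ |x|\le1\right\}.
\end{align*}
Its support function is $\av\mapsto\int_0^N|\av^T\vv|\,dt$. We use two published formulas. First, if the components of $\vv$ are linearly independent, then $K(\vv)$ is compact and \cite[Thm.~4]{vaaler}
\begin{align}
\vol K(\vv)=2^N\int_{\Delta_N}\big|\det[\vv(c_1),\dots,\vv(c_N)]\big|\,d\cv .
\label{eq:zonoid}
\end{align}
Second, with $\imath=\sqrt{-1}$, Dyson's integral \cite{dyson} is
\begin{align}
\int_{[0,1]^N}\prod_{k<l}\big|e^{2\pi\imath y_k}-e^{2\pi\imath y_l}\big|\,d\mathbf y
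=\frac{\Gamma(1+N/2)}{\Gamma(3/2)^N}.
\label{eq:dyson}
\end{align}

By \eqref{eq:volume} and \eqref{eq:zonoid}, PTS has $h(\Zm)=\ln\vol K(\sv)$. It thus maximizes $h(\Zm)$ among all inputs on $[0,N]$ with $|x|\le1$; see \cite{ps} for an earlier study of the convex set of outputs and of signals that switch at the Nyquist rate. We compare $K(\sv)$ with a periodic counterpart.

\emph{Periodic kernel.} Let $\dv$ have the components
\begin{align*}
d_i(t)=\frac1N\sum_{k=1}^Ne^{\imath\pi(2k-N-1)(t-i)/N}
=\frac{\sin(\pi(t-i))}{N\sin\frac{\pi(t-i)}{N}}.
\end{align*}
The sum writes the matrix $(d_i(c_j))$ as $N^{-1/2}$ times a unitary Fourier matrix times the Vandermonde matrix of the points $e^{2\pi\imath c_j/N}$, up to phases in the rows and columns. Hence \eqref{eq:zonoid}, \eqref{eq:dyson}, and Stirling's formula give
\begin{align}
\vol K(\dv)=\frac{2^NN^{N/2}\,\Gamma(1+N/2)}{N!\;\Gamma(3/2)^N}
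\sim\frac{(8e/\pi)^{N/2}}{\sqrt2}.
\label{eq:periodic}
\end{align}

\emph{An inscribed ball.} Let $\vv$ be $\sv$ or $\dv$. Each $v_i$ is an average of exponentials $e^{\imath\theta(t-i)}$ with $|\theta|\le\pi$, so $|v_i|\le1$ and $|v_i'|\le\pi$. Also, $\vv(k)$ is the $k$th coordinate vector for $1\le k\le N$. For a unit vector $\av$, the function $g=\av^T\vv$ therefore has $|g'|\le\pi\sqrt N$, and $|g(k)|\ge N^{-1/2}$ for some $k$. Integrating over $[k-1/(\pi N),k]$ gives
\begin{align*}
\int_0^N|g|\,dt\ge r:=\frac1{2\pi N^{3/2}}.
\end{align*}
Thus $K(\sv)$ and $K(\dv)$ both contain $r\mathcal B$, where $\mathcal B$ is the Euclidean unit ball.

\emph{The difference of the kernels.} We have
\begin{align*}
d_i(t)-s_i(t)=(-1)^i\,\frac{\sin(\pi t)}{N}\,\psi\Big(\frac{t-i}{N}\Big)
\end{align*}
where
\begin{align*}
\psi(u)=\frac1{\sin(\pi u)}-\frac1{\pi u}
=\frac{2u}{\pi}\sum_{n\ge1}\frac{(-1)^{n-1}}{n^2-u^2}.
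\end{align*}
The Taylor series of $\psi$ converges for $|u|<1$, and its coefficients lie in $[0,1]$. Call $i$ interior if $\sqrt N\le i\le N-\sqrt N$. For such $i$ and $t\in[0,N]$, the argument of $\psi$ satisfies $|u|\le1-N^{-1/2}$. Dropping the Taylor terms of degree at least $m=\lceil N^{2/3}\rceil$ then changes $\psi$ by at most
\begin{align*}
|u|^m/(1-|u|)\le\sqrt N\,e^{-N^{1/6}}.
\end{align*}
The remaining terms form a polynomial in $i$ of degree less than $m$.

Let $U\subseteq\mathbb R^N$ be spanned by the vectors $((-1)^ii^k)_{i=1}^N$, $0\le k<m$, and by the coordinate vectors of the non-interior indices. Then $\dim U\le m+2\sqrt N+1$, and $\dv(t)-\sv(t)$ is within distance $e^{-N^{1/6}}$ of $U$ for every $t\in[0,N]$. Each point of $K(\dv-\sv)$ is thus within distance $Ne^{-N^{1/6}}$ of $U$, and its norm is at most $2N^{3/2}$.

\emph{Comparing volumes.} Set $\rho=r/(2N)$, and take $N$ so large that $Ne^{-N^{1/6}}\le\rho$. By the usual packing bound, the ball of radius $2N^{3/2}$ in $U$ can be covered by $L$ balls of radius $\rho$, where
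\begin{align*}
\ln L\le\dim U\cdot\ln\big(1+4N^{3/2}/\rho\big)=O(N^{2/3}\ln N).
\end{align*}
Hence $L$ translates of $(r/N)\mathcal B$ cover $K(\dv-\sv)$. We have $K(\dv)\subseteq K(\sv)+K(\dv-\sv)$ and $(r/N)\mathcal B\subseteq K(\sv)/N$. By convexity, $L$ translates of $(1+1/N)K(\sv)$ cover $K(\dv)$, so
\begin{align*}
\vol K(\dv)\le eL\,\vol K(\sv).
\end{align*}
The same bound holds with $\sv$ and $\dv$ exchanged. Therefore $|h(\Zm)-\ln\vol K(\dv)|\le1+\ln L$, and \eqref{eq:periodic} gives the claimed expansion. Inserting it into \eqref{eq:epi} yields $\gamma_1\to(8e/\pi)/(2\pi e)=4/\pi^2$.\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
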